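\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sp}{\mathrm{Sp}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Cyclic permutations and holomorphically closed subalgebras of $C^*$-algebras of hyperbolic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Summation over a conjugacy class defines a trace on the group ring $\C\Gamma$ of a discrete group. Such a trace is usually unbounded on the reduced $C^*$-algebra $C^*_r(\Gamma)$. In order to pair it with $K$-theory, one looks for a dense subalgebra of $C^*_r(\Gamma)$ which is closed under holomorphic functional calculus and on which the trace is bounded.

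For word-hyperbolic groups this problem was solved by Puschnigg \cite{Pu2}. To every unconditional admissible Fr\'echet algebra $\A\Gamma$ over $\C\Gamma$ he attaches an increasing sequence of Banach subalgebras $\A_n\Gamma$ with holomorphically closed union. His main theorem concerns the linear map $\Phi$ which sends each group element to a chosen shortest element of its conjugacy class. It states that $\Phi$ is bounded from $\A_n\Gamma$ to $\A_m\Gamma$ whenever $n<m$. The extension of traces follows, and with it applications to Lott's delocalized $L^2$-invariants \cite{Lo} and to cyclic homology.

In this paper we give a short proof of this theorem, for the same algebras and in the same generality.

The original proof writes $\Phi$ as the limit of the iterates of a shortening map, whose definition distinguishes six cases. Gromov's linear bound for conjugators controls the number of iterations. Each iteration is estimated by means of a quasiderivation $\C\Gamma\to\C\Gamma\otimes\C\Gamma$ and a scale of unconditional Sobolev norms on $\C\Gamma$ and on its tensor square. The later treatments known to us, by Chen, Wang, Xie and Yu \cite{CWXY} for higher cyclic cocycles and by Nowak, Pooya, Raum and Skalski \cite{NPRS} for Hecke algebras, also rest on quasiderivations.

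We use none of these tools. Our proof consists of the single coefficientwise inequality
\begin{equation}\label{key}
\Phi(a_1\cdots a_N)\ \le\ \sum_{i=0}^{N-1}\ \sum_{l_S(x)\le R}
u_x\,a_{i+1}\cdots a_N\,a_1\cdots a_i\,u_{x^{-1}} .
\end{equation}
Here $l_S$ is the word length, the $a_i\in\C\Gamma$ are nonnegative and supported in a fixed ball, and $R=O(\log N)$. The right hand side has polynomially many terms, and each is a cyclic permutation of the given product, conjugated by an element of polynomially bounded norm. So $\Phi$ costs only a polynomial factor on products of length $N$, where \cite{Pu2} obtains $\exp(O((\log N)^2))$. Passing from $\A_n\Gamma$ to $\A_m\Gamma$ gains an exponential factor, and the theorem follows.

Behind \eqref{key} lies a geometric fact (Proposition \ref{rotate}): a shortest representative of the conjugacy class of a word is reached by a cyclic permutation followed by a conjugation of logarithmic length. We derive it from the thinness of triangles alone. Statements of this kind are known. Conjugator length up to cyclic permutation was studied by Antol\'{\i}n and Sale \cite{AS}; see also \cite[Appendix B]{Ol} for geodesic words. Bridson, Riley and Sale \cite{BRS} give a logarithmic bound for arbitrary conjugate words in a hyperbolic group, both of which may be permuted. In our version the shortest representative stays fixed. The two ingredients of its proof, the bisection of polygons and the counting of short conjugates along a geodesic, are classical \cite[III.H.1.6 and III.$\Gamma$.2]{BH}.

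The idea of cutting a word up to logarithmic errors, at polynomial cost, was used by Magee, Puder and van Handel \cite{MPH} to bound the probability that a random walk on a surface group is a proper power. De la Salle \cite{dS} extended their bound to all hyperbolic groups. What we add is the observation that this idea, in the form \eqref{key}, gives Puschnigg's theorem in one step. The algebras, the reduction to products of length $N$ with its exponential gain, and the deduction of the consequences are taken from \cite{Pu2}.

Sections 2 and 3 recall the setting. The proof of the theorem is Section 4, and Section 5 contains the application to traces. No result of \cite{Pu2} is used. Statement numbers in \cite{Pu2} refer to the arXiv version of April 2009.

\section{Unconditional completions}

Let $\Gamma$ be a group with finite symmetric generating set $S$ and word length $l_S$. Put $B_r=\{g\in\Gamma:\ l_S(g)\le r\}$, and let $\C B_r\subset\C\Gamma$ be the space of elements supported in $B_r$. For $a=\sum a_gu_g\in\C\Gamma$ put $|a|=\sum|a_g|u_g$. Inequalities between elements of $\C\Gamma$ are meant coefficientwise. Thus $|ab|\le|a||b|$, and inequalities between nonnegative elements may be multiplied.

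\begin{definition}[see \cite{La}, \cite{Pu2}]
A seminorm $q$ on $\C\Gamma$ is {\bf unconditional} if $|a|\le|b|$ implies $q(a)\le q(b)$. An {\bf unconditional Fr\'echet algebra over $\C\Gamma$} is a Fr\'echet algebra $\A\Gamma$ which has $\C\Gamma$ as a dense subalgebra and whose topology is given by seminorms that are unconditional on $\C\Gamma$.

It is {\bf admissible} if it has an {\bf open unit ball}. By this one means an open neighbourhood $U$ of zero such that $\bigcup_{N\ge1}K^N$ is relatively compact for every compact $K\subset U$.
\end{definition}

Any smaller open neighbourhood of zero is again an open unit ball. One may therefore choose $U$ so that $U\cap\C\Gamma$ is stable under $a\mapsto|a|$.

\section{Minimal subalgebras}

Fix an unconditional admissible Fr\'echet algebra $\A\Gamma$ and an arbitrary open unit ball $U$ which is stable in this sense. In this section $\Gamma$ need not be hyperbolic.

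\begin{definition}[{\cite[2.11 and 4.1]{Pu2}}]\label{minimal}
For $n\ge1$ put
\[
T_n=\C B_n\cap\tfrac{n}{n+1}\,U .
\]
Let $M_n$ be the set of all products of one or more nonnegative elements of $T_n$. For $a\in\C\Gamma$ put
\[
\|a\|_n=\inf\Big\{\sum_j\lambda_j\ :\ |a|\le\sum_j\lambda_jb_j,\ \ \lambda_j\ge0,\ b_j\in M_n\Big\},
\]
the sums being finite. The completion of $\C\Gamma$ with respect to $\|\cdot\|_n$ is denoted by $\A_n\Gamma$.
\end{definition}

The infimum is finite because $T_n$ contains a positive multiple of $u_s$ for each $s\in B_1$. It defines an unconditional submultiplicative seminorm which is at most $1$ on $T_n$. For any unconditional seminorm $q$ the definition gives
\begin{equation}\label{universal}
q(a)\ \le\ \Big(\sup_{b\in M_n}q(b)\Big)\,\|a\|_n ,
\end{equation}
provided that the supremum is finite. In particular $\|\cdot\|_n$ is the largest unconditional submultiplicative seminorm which is at most $1$ on $T_n$.

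For $n<m$ one has $T_n\subset\theta\,T_m$ with $\theta=\frac{n}{n+1}\cdot\frac{m+1}{m}$. Hence
\begin{equation}\label{gain}
\|t\|_m\le\theta<1\qquad\text{for all }t\in T_n,
\end{equation}
and $\|\cdot\|_m\le\|\cdot\|_n$ by \eqref{universal}.

Only \eqref{universal} and \eqref{gain} enter the estimates of the next section. For completeness we check that the $\A_n\Gamma$ are subalgebras of $\A\Gamma$ and that their union is holomorphically closed.

\begin{lemma}\label{smooth}
\begin{itemize}
\item[a)] The identity of $\C\Gamma$ extends to a continuous injective homomorphism $\A_n\Gamma\to\A\Gamma$.
\item[b)] Let $a\in\A_n\Gamma$. Every open neighbourhood of $\Sp_{\A\Gamma}(a)$ contains $\Sp_{\A_m\Gamma}(a)$ for large $m$.
\end{itemize}
\end{lemma}

\begin{proof}
a) Given $g\in\Gamma$, choose $\epsilon>0$ with $\epsilon u_{g^{-1}}\in U$. For $a\in U\cap\C\Gamma$ one has $(\epsilon|a_g|)^Nu_e\le(|a|\cdot\epsilon u_{g^{-1}})^N$. The right hand side stays bounded in $\A\Gamma$, so $|a_g|\le1/\epsilon$. Thus the closure $\overline{T_n}$ in $\C B_n$ is compact.

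Let $t\in\overline{T_n}$. Approximating $\frac{n+1}{n}t$ by a point $w$ of the open set $U\cap\C B_n$ with no vanishing coefficient on $B_n$, we obtain $|t_g|<|w_g|$ for all $g\in B_n$. This is an open condition on $t$. By compactness there is a finite set $F\subset U\cap\C\Gamma$ of nonnegative elements such that each $|t|$, $t\in T_n$, is dominated by an element of $F$. The products of elements of $F$ are bounded in $\A\Gamma$, and hence so is $M_n$. Continuity now follows from \eqref{universal}.

The truncation $a\mapsto a|_{B_r}$ is contractive for every unconditional seminorm. It therefore extends compatibly to $\A_n\Gamma$ and to $\A\Gamma$, with values in $\C B_r$, and by density $a|_{B_r}\to a$ for all $a\in\A_n\Gamma$. If $a$ maps to zero in $\A\Gamma$, then all its truncations vanish, so $a=0$.

b) Choose a continuous seminorm $p$ on $\A\Gamma$ with $\{p<1\}\subset U$. If $c\in\C\Gamma$ and $p(c)<\lambda$, then $c/\lambda\in T_m$ for large $m$. So $\lim_m\|c\|_m\le p(c)$. Both sides are continuous seminorms on $\A_n\Gamma$, so that the inequality holds for all $c\in\A_n\Gamma$.

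Suppose that $a\in\A_n\Gamma$ is invertible in $\A\Gamma$. Choose $b\in\C\Gamma$ so close to $a^{-1}$ that $p(1-ab)<1$ and $p(1-ba)<1$. For large $m$ the same inequalities hold for $\|\cdot\|_m$. Then $ab$ and $ba$, and hence $a$, are invertible in $\A_m\Gamma$. Applying this to the elements $\lambda-a$, we see that the compact sets $\Sp_{\A_m\Gamma}(a)$ decrease to $\Sp_{\A\Gamma}(a)$. This proves b).
\end{proof}

Put $\A_\omega\Gamma=\bigcup_n\A_n\Gamma\subset\A\Gamma$, and call a subset of $\A_\omega\Gamma$ {\bf bounded} if it is bounded in some $\A_n\Gamma$. By b), the Cauchy integral defining a holomorphic function of $a\in\A_\omega\Gamma$ can be formed in some $\A_m\Gamma$. So $\A_\omega\Gamma$ is dense and closed under holomorphic functional calculus in $\A\Gamma$.

\section{Estimates on conjugacy classes}

From now on $\Gamma$ is word-hyperbolic \cite{Gr}. Let $X$ be its Cayley graph with respect to $S$. The path metric on $X$ satisfies $d(g,g')=l_S(g^{-1}g')$ and is invariant under left multiplication. Fix an integer $\delta\ge1$ such that each side of a geodesic triangle in $X$ lies in the closed $\delta$-neighbourhood of the other two.

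\begin{lemma}\label{polygon}
Let $k\ge1$. Each side of a geodesic polygon in $X$ with at most $2^k+1$ sides lies in the closed $k\delta$-neighbourhood of the other sides.
\end{lemma}

\begin{proof}
After adding sides of length zero we may assume that there are exactly $2^k+1$ sides. The case $k=1$ is the definition of $\delta$. For $k>1$ join both ends of the given side to the opposite corner. The given side lies within $\delta$ of these two diagonals, and the induction hypothesis applies to each of them.
\end{proof}

In particular each side of a geodesic quadrilateral lies within $2\delta$ of the other three. Put $C_0=6\delta+1+\#B_{4\delta}$.

\begin{prop}\label{rotate}
Let $n,k\ge1$ and $1\le N\le2^k$. Let $g_1,\ldots,g_N\in B_n$, and let $h$ be any element of minimal length in the conjugacy class of $g_1\cdots g_N$. Then there exist $0\le i<N$ and $x\in\Gamma$ such that
\[
h=x\,g_{i+1}\cdots g_N\,g_1\cdots g_i\,x^{-1},\qquad l_S(x)\le k\delta+n+C_0 .
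\]
\end{prop}

\begin{proof}
Let $P$ be the nonempty set of all $x\in\Gamma$ such that $x^{-1}hx$ is one of the $N$ products $g_{i+1}\cdots g_N\,g_1\cdots g_i$. Put
\[
f(y)=d(y,P)\quad(y\in X),\qquad D=k\delta+n .
\]
The function $f$ is $1$-Lipschitz. It is invariant under left multiplication by the centralizer of $h$, because $P$ is. We have to show that $f(e)\le D+C_0$.

Choose a geodesic $[e,h]$, and let $r$ be the minimum of $f$ on it. As $P$ consists of vertices, the minimum is attained at a vertex $v$. Choose $x\in P$ with $d(v,x)=r$. We consider the quadrilateral with corners $v,\,x,\,hx,\,hv$ and the following sides.

\begin{itemize}
\item A geodesic $\alpha$ from $v$ to $x$, and its translate $h\alpha$. Along both of them $f$ decreases from $r$ to $0$ at unit speed.

\item A geodesic $\beta$ from $x$ to $hx$. If $x^{-1}hx=g_{i+1}\cdots g_N\,g_1\cdots g_i$, then the $N+1$ points
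\[
x,\quad xg_{i+1},\quad xg_{i+1}g_{i+2},\quad\ldots,\quad xg_{i+1}\cdots g_N\,g_1\cdots g_i=hx
\]
all belong to $P$, and consecutive ones are at distance at most $n$. By Lemma \ref{polygon}, $f\le D$ on $\beta$.

\item The path $\gamma=[v,h]\cup h[e,v]$ from $v$ through $h$ to $hv$, where $[e,v]$ and $[v,h]$ are the two parts of $[e,h]$. Its length is $l_S(h)\le l_S(v^{-1}hv)=d(v,hv)$, so it is a geodesic. By the choice of $r$ and the invariance of $f$, we have $f\ge r$ on $\gamma$.
\end{itemize}

We first bound $r$. Let $j$ be an integer with $2\delta<j<r-D-2\delta$, and let $y_j$ be the vertex of $\alpha$ at distance $j$ from $v$. Then $f(y_j)=r-j$ lies strictly between $D+2\delta$ and $r-2\delta$. So $y_j$ is more than $2\delta$ away from both $\beta$ and $\gamma$, and must be within $2\delta$ of a point $z\in h\alpha$. Since $z$ and $hy_j$ both lie on $h\alpha$,
\[
d(z,hy_j)=|f(z)-f(hy_j)|=|f(z)-f(y_j)|\le2\delta .
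\]
Hence $d(y_j,hy_j)\le4\delta$, that is, $y_j^{-1}hy_j\in B_{4\delta}$. These conjugates are pairwise distinct. Indeed, if $y_j^{-1}hy_j=y_{j'}^{-1}hy_{j'}$, then $y_{j'}y_j^{-1}$ centralizes $h$, so that $f(y_j)=f(y_{j'})$ and $j=j'$. Counting the values of $j$ gives
\[
r\le D+4\delta+1+\#B_{4\delta}.
\]

Finally, the point $h\in\gamma$ is within $2\delta$ of $\alpha\cup\beta\cup h\alpha$, where $f\le\max(r,D)$. Therefore $f(e)=f(h)\le\max(r,D)+2\delta\le D+C_0$.
\end{proof}

Choose an element $h(\langle g\rangle)$ of minimal length in each conjugacy class $\langle g\rangle$, and let
\[
\Phi:\C\Gamma\to\C\Gamma,\qquad u_g\mapsto u_{h(\langle g\rangle)},
\]
be the {\bf characteristic linear map} of \cite{Pu2}. It preserves the order and satisfies $|\Phi(a)|\le\Phi(|a|)$.

\begin{prop}\label{poly}
Let $\|\cdot\|$ be an unconditional submultiplicative seminorm on $\C\Gamma$, and put $L=1+\sum_{s\in B_1}\|u_s\|\,\|u_{s^{-1}}\|$. For all $n,N\ge1$ and all $a_1,\ldots,a_N\in\C B_n$,
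\[
\|\Phi(a_1\cdots a_N)\|\ \le\ L^{n+\delta+C_0}\;N^{1+\delta\log_2L}\;\|a_1\|\cdots\|a_N\| .
\]
\end{prop}

\begin{proof}
As $|\Phi(a_1\cdots a_N)|\le\Phi(|a_1|\cdots|a_N|)$, we may assume that the $a_i$ are nonnegative. Put $k=\lfloor\log_2N\rfloor+1$ and $R=k\delta+n+C_0$. Then
\[
\Phi(a_1\cdots a_N)\ \le\ \sum_{i=0}^{N-1}\ \sum_{x\in B_R}
u_x\,a_{i+1}\cdots a_N\,a_1\cdots a_i\,u_{x^{-1}} .
\]
Indeed, both sides are multilinear in $(a_1,\ldots,a_N)$. It therefore suffices to treat the case $a_i=u_{g_i}$ with $g_i\in B_n$, and this case is Proposition \ref{rotate}.

Every $x\in B_R$ is a product of $R$ elements of $B_1$, so that
\[
\sum_{x\in B_R}\|u_x\|\,\|u_{x^{-1}}\|\le L^R .
\]
Taking norms, we obtain $\|\Phi(a_1\cdots a_N)\|\le N\,L^R\,\|a_1\|\cdots\|a_N\|$. It remains to insert $R\le\delta\log_2N+n+\delta+C_0$.
\end{proof}

The main theorem of \cite{Pu2} now follows.

\begin{theorem}[{Puschnigg \cite[5.4]{Pu2}}]\label{main}
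Let $\Gamma$ be word-hyperbolic and let $\A\Gamma$ be an unconditional admissible Fr\'echet algebra over $\C\Gamma$. For any choice of $S$, of $U$ and of the shortest representatives $h(\langle g\rangle)$, the map $\Phi$ extends to bounded linear operators
\[
\Phi:\A_n\Gamma\to\A_m\Gamma\qquad(n<m),
\]
and hence to a bounded linear operator $\Phi:\A_\omega\Gamma\to\A_\omega\Gamma$.
\end{theorem}

\begin{proof}
The formula $q(a)=\|\Phi(|a|)\|_m$ defines an unconditional seminorm on $\C\Gamma$. Let $b\in M_n$ be a product of $N$ nonnegative elements of $T_n$. By Proposition \ref{poly}, applied to $\|\cdot\|_m$, and by \eqref{gain},
\[
q(b)\le C_1\,N^{C_2}\,\theta^N ,
\]
where $C_1$ and $C_2$ depend neither on $b$ nor on $N$. Since $\theta<1$, the right hand side is bounded by a constant $C_3$. Now \eqref{universal} gives
\[
\|\Phi(a)\|_m\le q(a)\le C_3\,\|a\|_n\qquad\text{for all }a\in\C\Gamma .
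\]
The resulting extensions are compatible with each other because $\C\Gamma$ is dense in every $\A_n\Gamma$.
\end{proof}

\section{Consequences}

We recall how Theorem \ref{main} yields the extension of traces.

\begin{definition}[{\cite[6.1]{Pu2}}]
A function $\tau:\Gamma\to\C$ which is constant on conjugacy classes is {\bf tempered} if, for some $k\in\mathbb N$,
\begin{equation}\label{tempered}
\sum_{\langle g\rangle}\big(1+l_S(h(\langle g\rangle))\big)^{-2k}\,|\tau(g)|^2<\infty .
\end{equation}
\end{definition}

The characteristic function of a conjugacy class is an example.

Let $\mathfrak A\Gamma$ be the Jolissaint algebra, that is, the completion of $\C\Gamma$ with respect to the unconditional norms
\[
\nu_k(a)=\Big(\sum_g(1+l_S(g))^{2k}|a_g|^2\Big)^{1/2},\qquad k\in\mathbb N .
\]
We use the same facts about it as \cite{Pu2}. If $\Gamma$ is word-hyperbolic, then $\mathfrak A\Gamma$ is a Fr\'echet algebra under convolution and embeds continuously in $C^*_r(\Gamma)$ \cite{Jo2}, \cite{dH}. Its elements have the same spectrum in both algebras \cite{Jo1}, and it is admissible \cite[4.2]{Pu1}. None of these facts involves conjugacy classes.

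\begin{theorem}[{Puschnigg \cite[6.2]{Pu2}}]\label{traces}
Let $\Gamma$ be word-hyperbolic. There is an increasing sequence of Banach algebras $\C\Gamma\subset\mathfrak A_n\Gamma\subset C^*_r(\Gamma)$ whose union $\mathfrak A_\omega\Gamma$ has the following properties.
\begin{itemize}
\item[a)] It is dense in $C^*_r(\Gamma)$ and closed under holomorphic functional calculus.
\item[b)] For every tempered $\tau$, the functional $u_g\mapsto\tau(g)$ extends to a bounded trace on $\mathfrak A_\omega\Gamma$.
\end{itemize}
\end{theorem}

\begin{proof}
Apply Definition \ref{minimal} to $\mathfrak A\Gamma$. Then a) follows from Lemma \ref{smooth} and the equality of spectra in $\mathfrak A\Gamma$ and $C^*_r(\Gamma)$.

Let $\tau$ satisfy \eqref{tempered}, and put $\ell_\tau(a)=\sum_{\langle g\rangle}\tau(g)\,a_{h(\langle g\rangle)}$. By the Cauchy--Schwarz inequality $\ell_\tau$ is bounded with respect to $\nu_k$. It is therefore continuous on $\mathfrak A\Gamma$ and on each $\mathfrak A_m\Gamma$. By Theorem \ref{main} the composition $\ell_\tau\circ\Phi$ is bounded on each $\mathfrak A_n\Gamma$. It sends $u_g$ to $\tau(g)$. So it is a trace on $\C\Gamma$, and by continuity on each $\mathfrak A_n\Gamma$.
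\end{proof}

\begin{cor}[{\cite[6.3]{Pu2}}]\label{restriction}
Under the assumptions of Theorem \ref{main}, restriction of coefficients to a conjugacy class $\langle x\rangle$ defines a bounded operator $\A_\omega\Gamma\to\ell^1(\Gamma)$.
\end{cor}

\begin{proof}
Let $h=h(\langle x\rangle)$ and $a\in\C\Gamma$. The coefficient of $u_h$ in $\Phi(|a|)$ is $\sum_{g\in\langle x\rangle}|a_g|$. Theorem \ref{main} provides a constant $C(n)$ such that
\[
\|u_h\|_{n+1}\sum_{g\in\langle x\rangle}|a_g|\ \le\ \|\Phi(|a|)\|_{n+1}\ \le\ C(n)\,\|a\|_n ,
\]
and $\|u_h\|_{n+1}>0$ by Lemma \ref{smooth} a).
\end{proof}

The applications to delocalized $L^2$-invariants and to cyclic complexes in \cite[Section 6]{Pu2} use the main theorem only through Theorem \ref{traces} and Corollary \ref{restriction}. We do not repeat them here.

\end{document}
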